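\documentclass[12pt]{article}
\title{Real codes for definable types in $p$-adically closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Mm}{\mathbb{M}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\pCF}{{p\mathrm{CF}}}
\newcommand{\code}[1]{\ulcorner #1 \urcorner}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\val}{val}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

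\begin{document}

\maketitle

\begin{abstract}
  And\'ujar Guerrero and Johnson proved that a definable $n$-type over
  a $p$-adically closed field is coded by a tuple from the field.  We
  give a short proof, by induction on the length of a linear
  combination.  It uses only Macintyre's quantifier elimination,
  Hensel's lemma, and the completeness of $\Qp$.  The same induction
  reproves their theorem that definable types, real or imaginary, are
  generated by countably many chains indexed by the value group.  It
  also shows that definable types lift along interpretable surjections
  over every model, which answers one of their questions.
\end{abstract}

\section{Introduction}

This note gives a short proof of a theorem on definable types in
$p$-adically closed fields, and draws two further consequences from
the method.

\subsection{Real codes}
Let $K$ be a $p$-adically closed field.  A type $q \in S_n(K)$ is
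\emph{definable} if each of the sets $\{b \in K^{|y|} : \varphi(x,b)
\in q\}$ is definable in $K$.  The canonical parameters of these sets
form a countable tuple $\code{q}$ in $K^\eq$, the \emph{code} of $q$.
Although $K$ does not eliminate imaginaries, And\'ujar Guerrero and
Johnson \cite[Theorem~1.1]{agj} showed that none are needed here:

\begin{theorem}[{= Theorem~\ref{code}}] \label{code0}
  Every definable type $q \in S_n(K)$ has a real code: $\code{q}$ is
  interdefinable with a tuple, possibly infinite, of elements of $K$.
\end{theorem}

The proof in \cite{agj}, which is the only one we know of, has two
stages.  The first treats the quantifier-free part of $q$ in the
language of valued fields.  It turns the polynomials of bounded degree
into valued vector spaces, shows that these split, recovers them from
flags, and codes the flags by a lemma from \cite{johnson}.  The second
stage passes to the complete type.  It uses the groups $\mathrm{RV}_n$
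and Abhyankar's inequality to bound the number of completions of a
quantifier-free type, and then counts heirs and conjugates over a model
supplied by definable Skolem functions.

We replace both stages by one induction.  Rather than construct a
code, we let $C$ be the field of all elements of $K$ definable from
$\code{q}$, and write down a definition of $q$ over $C$.  Let $a$
realize $q$.  By quantifier elimination, we only have to say for which
$c_1,\ldots,c_N \in K$ a sum $\sum c_i u_i$, with $u_i \in C(a)$
fixed, is a non-zero $m$th power.  Divide by the $u_i$ of least
valuation and take standard parts.  The result is a linear form
$\ell(c)$ with coefficients in $C$.  Where $\ell(c) \neq 0$, the
answer can be read off from $\ell(c)$.  Where $\ell(c) = 0$, the sum
has become shorter.

The ingredients are not new.  The step that shortens the sum is the
one used to split valued vector spaces in \cite[Lemma~2.19]{agj},
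following Cubides Kovacsics and Ye \cite{cy}; bases of this kind go
back to Baur's separated extensions \cite{baur}.  The existence of
standard parts is well known \cite[Fact~2.18]{agj}.  Zhang
\cite[Lemma~6]{zhang} proves it by essentially the argument with balls
given below, and he uses successive standard parts to code
one-dimensional types in P-minimal fields with definable Skolem
functions \cite[Section~4.1]{zhang}.  Criteria for a type to be
definable over all of $K$ are due to Delon \cite{delon} for $K = \Qp$
and to \cite[Section~5]{cy} in general.  The simplification comes from
carrying out the elimination inside $C(a)$ and applying it directly to
the power predicates.  There is then no flag to code and no completion
to count.

\subsection{$\Gamma$-families and lifting}
Let $\Gamma$ be the value group of $K$.  Following \cite{agj}, call an
interpretable family $\{X_\gamma\}_{\gamma \in \Gamma}$ of non-empty
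sets a \emph{$\Gamma$-family} if $X_\gamma$ shrinks (weakly) as
$\gamma$ grows.  The induction also gives the second main result of
that paper \cite[Theorem~1.5]{agj}:

\begin{theorem}[{= Theorems~\ref{gen}, \ref{gen-eq}}] \label{gen0}
  Every definable type over $K$, in the real or the imaginary sorts,
  is generated by countably many $\Gamma$-families.
\end{theorem}

For imaginary sorts, one needs to lift a definable type to the field.
This is done in \cite{agj} over saturated models, by means of a
theorem of Simon and Starchenko \cite{ss}, distal cell decomposition,
and uniform definability of definable types.  We need none of these,
and we do not need saturation:

\begin{theorem}[{= Theorem~\ref{lift}}] \label{lift0}
  Let $f : X \to Y$ be an interpretable surjection in any $p$-adically
  closed field $K$.  Then every definable type over $K$ on $Y$ is the
  pushforward of a definable type over $K$ on $X$.
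\end{theorem}

This answers \cite[Question~7.14]{agj}.  For lifting in algebraically
closed valued fields, see Hrushovski and Loeser \cite[Lemma~4.2.6]{hl}.

\subsection{Outline}
Section~\ref{tools} recalls two classical facts about powers and
constructs standard parts.  Section~\ref{real} contains the induction
and completes the proof of Theorem~\ref{code0}; a reader who wants only
that theorem can stop there.  Section~\ref{chains} proves
Theorem~\ref{gen0} in the real sorts.  Section~\ref{imaginary} proves
Theorem~\ref{lift0} and deduces the imaginary case of
Theorem~\ref{gen0}.  No result of \cite{agj} is used.

\subsection{Notation}
We write $\pCF$ for the theory of $\Qp$ in the language of rings.
Throughout, $K \models \pCF$, and $\Mm \succeq K$ is a
$|K|^+$-saturated extension in which to realize types.  Sets and
functions definable in $K$ keep their names in $\Mm$.  ``Definable''
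allows parameters from $K$, and ``interpretable'' means definable in
$K^\eq$.  We write $D \in q$ when the type $q$ implies $x \in D$.

The valuation is $\val$, the valuation ring is $\Oo$, and $\Gamma$
always denotes the value group of $K$, not that of $\Mm$.  For $m \ge
1$, let $P_m$ be the group of non-zero $m$th powers; in particular
$P_1(z)$ says that $z \ne 0$.  If $k \ge 2$ is prime to $p$, then
$P_k(z^k + pw^k)$ holds exactly when $z \ne 0$ and $\val(z) \le
\val(w)$.  So it makes no difference whether the valuation is included
in the language.

\section{Tools} \label{tools}

\subsection{Powers}
\begin{fact}[{Macintyre \cite{macintyre}}] \label{qe}
  Modulo $\pCF$, every formula without parameters is equivalent to a
  Boolean combination of formulas $P_m(f)$, where $m \ge 1$ and $f$ is
  a polynomial over $\Zz$.
\end{fact}

Call $\varepsilon \in \Mm$ \emph{infinitesimal} if $\val(\varepsilon)
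> \gamma$ for all $\gamma \in \Gamma$.  The infinitesimals form a
$K$-linear subspace of $\Mm$ which meets $K$ only in $0$.

\begin{fact} \label{powers}
  Let $m \ge 1$.
  \begin{enumerate}
  \item \label{pw1} If $\varepsilon$ is infinitesimal, then $1 +
    \varepsilon \in P_m$.
  \item \label{pw2} Every $u \in \Mm^\times$ lies in $rP_m$ for some
    positive integer $r$.
  \end{enumerate}
\end{fact}
\begin{proof}
  Put $k = 2\val(m)+1$.  In $\Qp$, Hensel's lemma gives $1 + p^k\Oo
  \subseteq P_m$.  Hence the finitely many integers $p^ij$, with $0
  \le i < m$ and $0 < j < p^k$, meet every coset of $P_m$.  Both
  statements are first-order, so they hold in $\Mm$.
\end{proof}

\subsection{Standard parts}
A \emph{standard part} of $b \in \Mm$ is an element $s \in K$ such that
$b - s$ is infinitesimal.  There is at most one.  A \emph{ball} is a
set $\{z : \val(z - c) \ge \val(t)\}$ with $c \in K$ and $t \in
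K^\times$.  Each ball is the union of $p$ smaller balls, in $K$ and
hence in $\Mm$.  A family of balls is \emph{definable} if the
corresponding set of pairs $(c,t)$ is.

\begin{lemma} \label{balls}
  Let $\Bb$ be a non-empty definable family of balls which is closed
  under passing to larger balls and has no minimal member.  Then there
  is $s \in K$ such that every ball containing $s$ belongs to $\Bb$.
\end{lemma}
\begin{proof}
  Fix the formula defining $\Bb$ and quantify over its parameters.
  The lemma becomes a first-order sentence, so we may assume $K =
  \Qp$.  By completeness, a strictly decreasing sequence in $\Bb$
  shrinks to a point $s$.  Every ball around $s$ contains a term of
  the sequence.
\end{proof}

\begin{lemma} \label{st}
  Suppose $q = \tp(a/K) \in S_n(K)$ is definable, and let $C = K \cap
  \dcl^\eq(\code{q})$.  If $h : K^n \to \Oo$ is $C$-definable, then
  $h(a)$ has a standard part in $C$.
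\end{lemma}
\begin{proof}
  Let $\Bb$ be the family of balls $B$ with $h(a) \in B(\Mm)$.  It is
  definable over $\code{q}$, since it is given by the condition that
  $q$ contains the formula $\val(h(x) - c) \ge \val(t)$.  It contains
  $\Oo$ and is closed under passing to larger balls.  It has no
  minimal member, as each ball is a union of $p$ smaller ones.
  Lemma~\ref{balls} gives $s \in K$ such that every ball around $s$ is
  in $\Bb$.  This says that $s$ is the standard part of $h(a)$.  Being
  unique, $s$ is definable from $\Bb$, and so $s \in C$.
\end{proof}

\section{Definable types in $\pCF$} \label{analysis}

\subsection{Real codes} \label{real}
\begin{proposition} \label{key}
  Let $a \in \Mm^n$ and let $C$ be a subfield of $K$.  Suppose that
  $h(a)$ has a standard part in $C$ for every $C$-definable $h : K^n
  \to \Oo$.  Then $\tp(a/K)$ is definable over $C$.
\end{proposition}
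\begin{proof}
  Every element of the field $C(a)$ with non-negative valuation has a
  standard part in $C$.  Indeed, it is $h(a)$ for a rational function
  $h$ over $C$, redefined as $0$ wherever it is undefined or not
  integral.

  Fix $m \ge 1$.  We show by induction on $N$ that for all $u_1,
  \ldots, u_N \in C(a)$, the set
  \begin{equation*}
    D(u_1,\ldots,u_N) = \{c \in K^N : c_1u_1 + \cdots + c_Nu_N \in P_m\}
  \end{equation*}
  is $C$-definable.  If all the $u_i$ vanish, in particular if $N =
  0$, the set is empty.  Otherwise reorder so that $u_N$ has the least
  valuation.  For $i < N$, write
  \begin{equation*}
    u_i/u_N = s_i + \varepsilon_i, \qquad s_i \in C, \quad
    \varepsilon_i \text{ infinitesimal}.
  \end{equation*}
  Note that $\varepsilon_i \in C(a)$.  With $\ell(c) = c_N + \sum_{i <
    N} s_ic_i$, we have
  \begin{equation*}
    \sum_{i \le N} c_iu_i = u_N \Bigl( \ell(c) + \sum_{i < N}
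    c_i\varepsilon_i \Bigr). \tag{$\ast$}
  \end{equation*}
  By Fact~\ref{powers}(\ref{pw2}), choose a positive integer $r$ with
  $u_N \in rP_m$.  Let $c \in K^N$.
  \begin{itemize}
  \item If $\ell(c) \ne 0$, then ($\ast$) equals $u_N \ell(c)(1 +
    \varepsilon)$ with $\varepsilon$ infinitesimal.  By
    Fact~\ref{powers}(\ref{pw1}), $c \in D(u_1,\ldots,u_N)$ if and
    only if $K \models P_m(r\ell(c))$.
  \item If $\ell(c) = 0$, then by ($\ast$), $c \in D(u_1,\ldots,u_N)$
    if and only if $(c_1,\ldots,c_{N-1})$ lies in
    $D(u_N\varepsilon_1,\ldots,u_N\varepsilon_{N-1})$.  This set is
    $C$-definable by induction.
  \end{itemize}
  As $\ell$ has coefficients in $C$, the induction is complete.

  Now write any $f \in \Zz[x,y]$ as $\sum_{i \le N} g_i(y)f_i(x)$ with
  $g_i \in \Zz[y]$ and $f_i \in \Zz[x]$.  Then the set $\{b \in
  K^{|y|} : f(a,b) \in P_m\}$ is the preimage of
  $D(f_1(a),\ldots,f_N(a))$ under $(g_1,\ldots,g_N)$, so it is
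  $C$-definable.  By Fact~\ref{qe}, this suffices.
\end{proof}

\begin{theorem} \label{code}
  Let $q \in S_n(K)$ be definable.  Then $\code{q}$ is interdefinable
  with an enumeration of the countable field $C = K \cap
  \dcl^\eq(\code{q})$.
\end{theorem}
\begin{proof}
  By definition $C \subseteq \dcl^\eq(\code{q})$, and $C$ is countable
  because $\code{q}$ and the language are.  By Lemma~\ref{st} and
  Proposition~\ref{key}, $q$ is definable over $C$.  That is,
  $\code{q} \subseteq \dcl^\eq(C)$.
\end{proof}

\begin{remark}
  The proof also gives an explicit code.  For each $d$, run the
  induction on the monomials in $a$ of degree at most $d$.  The
  elements $s_i$ that appear do not depend on $m$, they lie in $C$,
  and they are the only parameters in the resulting definition of
  $q$.  Together they therefore code $q$.  Infinitely many may be
  needed \cite[Proposition~3.7]{agj}.
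\end{remark}

\subsection{Generation by $\Gamma$-families} \label{chains}
For a definable function $h : K^n \to \Oo$ and $s \in K$, put
\begin{equation*}
  X^{h,s}_\gamma = \{x : \val(h(x) - s) \ge \gamma\} \qquad (\gamma \in \Gamma).
\end{equation*}
A tuple $a \in \Mm^n$ lies in all these sets exactly when $s$ is the
standard part of $h(a)$.

\begin{theorem} \label{gen}
  Every definable type $q \in S_n(K)$ is generated by countably many
  $\Gamma$-families, each definable over $\code{q}$.
\end{theorem}
\begin{proof}
  Let $a$ realize $q$ and let $C$ be as in Theorem~\ref{code}.  For
  each $C$-definable $h : K^n \to \Oo$, take the family
  $\{X^{h,s}_\gamma\}_{\gamma \in \Gamma}$, where $s \in C$ is the
  standard part of $h(a)$ given by Lemma~\ref{st}.  Take also each
  $C$-definable set in $q$, as a constant family.  These are countably
  many $C$-definable $\Gamma$-families, and their members belong to
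  $q$.

  Suppose $a'$ lies in every member of every family.  Then $q' =
  \tp(a'/K)$ agrees with $q$ over $C$, and it is $C$-definable by
  Proposition~\ref{key}.  Since $C$ is definably closed and $\pCF$ has
  definable Skolem functions \cite{dries}, we have $C \preceq K$.  For
  each $\varphi$, the $\varphi$-definitions of $q$ and $q'$ are
  formulas over $C$ which agree on $C$, and hence on $K$.  Thus $q' =
  q$.
\end{proof}

\section{Definable types in $\pCF^\eq$} \label{imaginary}

\subsection{Completing definable partial types}
\begin{definition}
  A consistent partial type $\Sigma(x)$ over $K$ is \emph{definable}
  if for each formula $\varphi(x,y)$, the set $\{b \in K^{|y|} :
  \Sigma \vdash \varphi(x,b)\}$ is definable in $K$.
\end{definition}

We complete such a type by adding one definable chain at a time.  This
device is familiar from algebraically closed valued fields; compare
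\cite{johnson}.  The union of infinitely many steps has no evident
reason to be definable, but Proposition~\ref{key} will show that all
its completions are.  In this subsection, $x$ is an $n$-tuple of field
variables.

\begin{lemma} \label{step}
  Let $\Sigma(x)$ be a definable partial type and let $h : K^n \to
  \Oo$ be definable.  Then for some $s \in K$,
  \begin{equation*}
    \Sigma' = \Sigma \cup \{x \in X^{h,s}_\gamma : \gamma \in \Gamma\}
  \end{equation*}
  is consistent and definable.
\end{lemma}
\begin{proof}
  Let $\Bb$ be the family of balls $B$ such that $\Sigma \nvdash h(x)
  \notin B$.  It is definable, contains $\Oo$, and is closed under
  passing to larger balls.  If a member of $\Bb$ is split into $p$
  smaller balls, then one of them is in $\Bb$.  Take $s$ as in
  Lemma~\ref{balls}.  The sets $X^{h,s}_\gamma$ form a chain and each
  is consistent with $\Sigma$, so $\Sigma'$ is consistent.  By
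  compactness,
  \begin{equation*}
    \Sigma' \vdash \varphi(x,b) \iff \text{for some } \gamma \in
    \Gamma, \quad \Sigma \vdash \bigl(x \in X^{h,s}_\gamma \rightarrow
    \varphi(x,b)\bigr).
  \end{equation*}
  The right side is a definable condition on $b$.
\end{proof}

\begin{proposition} \label{complete}
  Every definable partial type $\Sigma(x)$ over $K$ extends to a
  definable type in $S_n(K)$.
\end{proposition}
\begin{proof}
  Put $\Sigma_0 = \Sigma$.  Given $\Sigma_i$, choose a definable
  function $h_i : K^n \to \Oo$, and let $s_i$ and $\Sigma_{i+1}$ be
  given by Lemma~\ref{step}.  Only countably many functions are
  definable over each finite set $\{s_j : j < i\}$.  So by dovetailing
  we can arrange that every function $K^n \to \Oo$ definable over $C =
  \Qq(s_0,s_1,\ldots)$ occurs among the $h_i$.  Let $a$ realize
  $\bigcup_i \Sigma_i$.  Then $h_i(a)$ has standard part $s_i \in C$
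  for every $i$, and $\tp(a/K)$ is definable by Proposition~\ref{key}.
\end{proof}

\subsection{Lifting definable types}
\begin{theorem} \label{lift}
  Let $f : X \to Y$ be an interpretable surjection in $K$, and let $q$
  be a definable type over $K$ on $Y$.  Then $q = f_*\tilde{q}$ for
  some definable type $\tilde{q}$ over $K$ on $X$.
\end{theorem}
\begin{proof}
  Every interpretable set is an interpretable image of a definable
  set, and pushforwards of definable types are definable.  So we may
  assume that $X \subseteq K^n$.  Let $\Sigma(x)$ consist of the sets
  $f^{-1}(D)$ with $D \in q$ and $D \subseteq Y$.  These sets are
  non-empty and closed under finite intersections, so $\Sigma$ is
  consistent.  Moreover,
  \begin{equation*}
    \Sigma \vdash \varphi(x,b) \iff \{e \in Y : f^{-1}(e) \subseteq
    \varphi(K,b)\} \in q,
  \end{equation*}
  so $\Sigma$ is definable.  By Proposition~\ref{complete}, it has a
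  definable completion $\tilde{q}$, and $f_*\tilde{q} = q$.
\end{proof}

\begin{theorem} \label{gen-eq}
  Every definable type $q$ over $K$ on an interpretable set $Y$ is
  generated by countably many $\Gamma$-families.
\end{theorem}
\begin{proof}
  Choose an interpretable surjection $f : X \to Y$ with $X \subseteq
  K^n$, and lift $q$ to a definable type $\tilde{q}$ on $X$.  By
  Theorem~\ref{gen}, $\tilde{q}$ is generated by $\Gamma$-families
  $\{X_{i,\gamma}\}_{\gamma \in \Gamma}$ for $i < \omega$.  Put
  \begin{equation*}
    Y_{k,\gamma} = f(X \cap X_{0,\gamma} \cap \cdots \cap X_{k,\gamma}).
  \end{equation*}
  These sets belong to $q$, and for each $k$ they form a
  $\Gamma$-family.  Suppose $D \in q$ and $D \subseteq Y$.  Then
  $f^{-1}(D) \in \tilde{q}$, so by compactness $f^{-1}(D)$ contains
  $X_{0,\gamma} \cap \cdots \cap X_{k,\gamma}$ for some $k$ and
  $\gamma$.  Hence $Y_{k,\gamma} \subseteq D$.
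\end{proof}

\section{Open problems}
And\'ujar Guerrero and Johnson ask whether their results hold in
P-minimal fields.  Standard parts are still available there
\cite[Lemma~6]{zhang}, but our induction depends on the parameters
entering each basic formula through the coefficients of a polynomial.
The hypothesis of Proposition~\ref{key} makes sense in any expansion,
which suggests the following.

\begin{question}
  Does Proposition~\ref{key} hold in P-minimal fields with definable
  Skolem functions, or at least in $p$-adically closed fields with
  restricted analytic functions?
\end{question}

\end{document}
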